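\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Total influence, spatial mixing and zeros]{Total influence, spatial mixing and zeros\\ for the hard-core model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
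Peters, Regts and Reppekus proved that very strong spatial mixing of the hard-core model at a fugacity $\lambda>0$ excludes complex zeros of the partition function near $\lambda$. They left open whether strong spatial mixing suffices.

We determine the exact condition. For a hereditary family of bounded degree graphs, the multivariate partition functions have a common zero-free polydisc around $\lambda$ if and only if the total influence of a vertex is uniformly bounded at $\lambda$, and this holds if and only if the family is coupling independent. Along an interval $[0,\lambda]$ these conditions are also equivalent to univariate zero-freeness.

We then answer the open question in the negative: strong spatial mixing, even uniformly on an interval, implies neither zero-freeness nor spectral independence in the interior of that interval.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mathcal I_G$ denote the set of independent sets of a finite graph $G=(V,E)$. For $z\in\mathbb C^V$ the \emph{partition function} of $G$ is
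\[
Z_G(z):=\sum_{I\in\mathcal I_G}\prod_{u\in I}z_u ,
\]
and we write $Z_G(\lambda)$ when all coordinates equal $\lambda$. The \emph{hard-core model} at \emph{fugacity} $\lambda>0$ is the random independent set $\I$ with $\Pr[\I=I]=\lambda^{|I|}/Z_G(\lambda)$.

Absence of a phase transition can be expressed through decay of correlations or through absence of complex zeros. The former underlies the counting algorithm of Weitz~\cite{Wei06}, and the latter the interpolation method of Barvinok~\cite{Bar16,PR17}. On lattices the two are equivalent, by work of Dobrushin and Shlosman~\cite{DS87}. Their arguments need balls to grow slowly.

For general bounded degree graphs several one-sided implications are known. Regts~\cite{Reg23}, following Gamarnik~\cite{Gam23}, derived strong spatial mixing (SSM) from zero-freeness near $[0,\lambda]$. Chen, Liu and Vigoda~\cite{CLV24}, following~\cite{AASV21}, derived bounds on influences from multivariate zero-freeness. In the other direction, zero-freeness has been extracted from particular proofs of correlation decay or rapid mixing~\cite{LSS19,LWYY24,CSS26}. Peters, Regts and Reppekus~\cite{PRR26} obtained it from a property of the model itself, \emph{very strong spatial mixing} (VSSM), which is SSM on the trees of self-avoiding walks. They noted that VSSM is not necessary and asked whether SSM is sufficient. Most recently Shao and Shi~\cite{SS26} deduced zero-freeness from \emph{coupling independence} for Potts and Holant models, by an argument that also applies to the hard-core model. They report independent work of Liu, Wang, Yin, Yoshida, Yu and Zhang on the same implication.

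We replace these sufficient conditions by a necessary and sufficient one, which involves only pair correlations at a single real fugacity. We also show that SSM is too weak. A family of graphs is called \emph{hereditary} if it is closed under taking induced subgraphs.

\begin{main}
Let $\cG$ be a hereditary family of bounded degree graphs and let $\lambda>0$. There exists $\varepsilon>0$ such that $Z_G(z)\neq0$ for all $G\in\cG$ and $z\in B(\lambda,\varepsilon)^{V(G)}$ if and only if, at fugacity $\lambda$,
\[
\sup_{G\in\cG}\ \max_{v\in V(G)}\ \sum_{u\in V(G)}\bigl|\Pr[u\in\I\mid v\in\I]-\Pr[u\in\I\mid v\notin\I]\bigr|<\infty .
\]
This condition implies SSM at $\lambda$. On the other hand, SSM on an open interval around $\lambda$ does not prevent zeros of the univariate polynomials $Z_G$ from accumulating at $\lambda$.
\end{main}

Section~\ref{ssec:defs} gives the detailed statements, Section~\ref{ssec:si} their consequences for spectral independence, and Section~\ref{ssec:approach} an outline of the proofs.

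\subsection{Definitions and main results}\label{ssec:defs}
For a graph $H$ let $d_H$ be the graph distance, and let $S_H(v,\ell)$ and $B_H(v,\ell)$ be the sets of vertices at distance exactly $\ell$ and at most $\ell$ from $v$. Let $X_u$ be the indicator of $u\in\I$. The \emph{influence} of $v$ on a function $f$ of $\I$ is
\[
\Psi_H(v\to f):=\E[f\mid v\in\I]-\E[f\mid v\notin\I].
\]
We put $\Psi_H(v\to u):=\Psi_H(v\to X_u)$, so that $\Psi_H(v\to v)=1$.

\begin{defn}
A hereditary family $\cG$ satisfies \emph{strong spatial mixing} at $\lambda$ if there are $C>0$ and $\alpha\in(0,1)$ such that
\[
\bigl|\Pr[v\in\I\mid \I\cap S=\xi]-\Pr[v\in\I\mid \I\cap S=\xi']\bigr|\le C\alpha^\ell
\]
for all $H\in\cG$, $v\in V(H)$, $\ell\ge1$ and all independent subsets $\xi,\xi'$ of $S=S_H(v,\ell)$.
\end{defn}

These probabilities are at most $\lambda/(1+\lambda)$, so this agrees with the definition by occupation ratios in~\cite{PRR26}. As there, distances are measured in the induced subgraph $H$ itself.

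\begin{thm}\label{thm:main}
For a hereditary family $\cG$ of bounded degree graphs and $\lambda>0$, the following are equivalent. In each statement the constants are independent of $H\in\cG$ and $v\in V(H)$.
\begin{enumerate}
\item[(i)] \emph{Zero-freeness:} there is $\varepsilon>0$ with $Z_H(z)\ne0$ for all $z\in B(\lambda,\varepsilon)^{V(H)}$.
\item[(ii)] \emph{Bounded total influence:} there is $K$ with $\sum_u|\Psi_H(v\to u)|\le K$.
\item[(iii)] \emph{Decay of total influence:} there are $C$ and $\alpha<1$ with
\[
\sum_{u:\,d_H(u,v)\ge\ell}|\Psi_H(v\to u)|\le C\alpha^\ell\quad\text{for all }\ell\ge0.
\]
\item[(iv)] \emph{Coupling independence:} there is $M$ such that the laws of $\I$ given $v\in\I$ and given $v\notin\I$ have a coupling with at most $M$ disagreements in expectation.
\end{enumerate}
Moreover, these conditions imply SSM at $\lambda$.
\end{thm}

Coupling independence was introduced by Chen and Zhang~\cite{CZ23}. The implications (i)$\Rightarrow$(ii), (iv)$\Rightarrow$(iii) and (iv)$\Rightarrow$(i) are in substance due to~\cite{CLV24}, \cite{CFGZZ24} and~\cite{SS26} respectively, and we include short proofs. The new implication, which closes the circle, is (ii)$\Rightarrow$(iv).

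On an interval that starts at $0$ a single variable is enough.

\begin{thm}\label{thm:interval}
Let $\cG$ be a hereditary family of bounded degree graphs and let $\lambda^\star>0$. The univariate polynomials $Z_G$, $G\in\cG$, have a common zero-free neighbourhood of $[0,\lambda^\star]$ if and only if the conditions of Theorem~\ref{thm:main} hold at every $\lambda\in(0,\lambda^\star]$.
\end{thm}

By~\cite{PRR26}, VSSM implies (i) and hence (ii). The converse fails. Claw-free graphs have only negative real zeros~\cite{CS07}, so hereditary claw-free families of bounded degree satisfy (ii) at every $\lambda>0$, whereas it is observed in~\cite{PRR26} that they need not satisfy VSSM.

Our last theorem shows that the final implication of Theorem~\ref{thm:main} cannot be reversed, and that the result of~\cite{Reg23} has no converse even if one gives up the end of the interval.

\begin{thm}\label{thm:counter}
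There exist a hereditary family $\cG$ of bounded degree graphs and numbers $0<\lambda^\star<\lambda_1$ with the following properties.
\begin{enumerate}
\item[(a)] $\cG$ satisfies SSM at every $\lambda\in(0,\lambda_1]$, with constants independent of $\lambda$.
\item[(b)] At fugacity $\lambda^\star$ the largest eigenvalue of the matrix $(\Psi_G(v\to u))_{v,u}$ is unbounded over $G\in\cG$.
\item[(c)] The zeros of the univariate polynomials $Z_G$, $G\in\cG$, accumulate at a point of $(0,\lambda^\star]$.
\end{enumerate}
\end{thm}

Theorems~\ref{thm:main} and~\ref{thm:counter} together give the Main Theorem.

\subsection{SSM does not imply spectral independence}\label{ssec:si}
A hereditary family is \emph{spectrally independent} at $\lambda$ if the eigenvalue in Theorem~\ref{thm:counter}(b) is bounded. Anari, Liu and Oveis Gharan~\cite{ALO20} introduced this notion and showed that it yields rapid mixing of the Glauber dynamics. As recorded in~\cite{PRR26}, \v Stefankovi\v c asked whether it follows from SSM. It does follow from VSSM~\cite{PRR26}, but Theorem~\ref{thm:counter} shows that for SSM the answer is no.

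Eigenvalues are bounded by absolute row sums, so Theorem~\ref{thm:interval} also gives a univariate counterpart of the criterion in~\cite{CLV24}.

\begin{cor}
If the univariate partition functions of a hereditary family of bounded degree graphs have a common zero-free neighbourhood of $[0,\lambda]$, then the family is spectrally independent at $\lambda$.
\end{cor}

\subsection{Proof approach}\label{ssec:approach}
To prove (ii)$\Rightarrow$(iv) we reveal the vertices in random order. Bounded total influence limits the rate at which the covariances of a Lipschitz function with the $X_v$ can decrease, and after a constant time the unrevealed graph has fallen apart into small components. This bounds the coupling constant $M$ of an $n$-vertex graph by $O(\log n)$. We then run the argument again, with a weight that localises it to distance $M^2$, and apply the first bound to the components. The outcome is $M=O(1+\log M)$.

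For Theorem~\ref{thm:counter} we build from expanders a bounded degree analogue of Dyson's hierarchical ferromagnet~\cite{Dys69} and tune it to be critical. Its susceptibility is infinite. The effect of a boundary nevertheless decays like a power of the volume, which is exponentially in the distance. Expansion makes this decay survive in every subgraph. We encode the ferromagnet in the hard-core model using a gadget whose strength is maximal at an interior fugacity.

Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:reveal} proves (ii)$\Rightarrow$(iv). Theorems~\ref{thm:main} and~\ref{thm:interval} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}. Section~\ref{sec:end} lists some remaining questions.

\section{Preliminaries on influences}\label{sec:prelim}
In Sections~\ref{sec:prelim}--\ref{sec:proof} all graphs have maximum degree at most $\Delta\ge2$. We identify a set of vertices with the subgraph it induces, and write $N(\cdot)$ and $N[\cdot]$ for open and closed neighbourhoods. Put
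\[
p_{H,v}(z):=\frac{z_vZ_{H\setminus N[v]}(z)}{Z_H(z)}=1-\frac{Z_{H-v}(z)}{Z_H(z)},
\]
so that $p_{H,v}:=p_{H,v}(\lambda)=\Pr[v\in\I]$. Conditioning on the states of some vertices gives the hard-core model on an induced subgraph. Hence $\lambda(1+\lambda)^{-\Delta-1}\le p_{H,v}\le\lambda/(1+\lambda)$, and
\[
b:=\lambda(1+\lambda)^{-\Delta-2}\le\Var X_v\le1 .
\]
Direct computation gives, for $u\neq v$,
\begin{equation}\label{eq:cov}
\Psi_H(v\to f)=\frac{\Cov(X_v,f)}{\Var X_v},\qquad p_{H,v}-p_{H-u,v}=\frac{\Cov(X_u,X_v)}{1-p_{H,u}}.
\end{equation}

Call a real function $f$ on sets of vertices \emph{$1$-Lipschitz} if $|f(I)-f(I')|\le|I\triangle I'|$. Let $M(G)$ be the maximum of $|\Psi_H(v\to f)|$ over all induced subgraphs $H$ of $G$, all $v\in V(H)$ and all $1$-Lipschitz $f$, with $M(\emptyset)=0$. For non-empty $G$ we have $1\le M(G)\le|G|$, where $|G|$ is the number of vertices. By Kantorovich--Rubinstein duality, (iv) says that $M$ is bounded on $\cG$. Spheres of different radii are disjoint, so an optimal coupling also gives the following.

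\begin{lem}\label{lem:sphere}
For every induced subgraph $H$ of $G$, every $v\in V(H)$ and every integer $R\ge1$ there are $1\le r\le R$ and a coupling of the laws given $v\in\I$ and given $v\notin\I$ with at most $M(G)/R$ expected disagreements on $S_H(v,r)$.
\end{lem}

The next lemma is a version of a result of Chen, Feng, Guo, Zhang and Zou~\cite{CFGZZ24}.

\begin{lem}\label{lem:decay}
Let $M=M(G)$. For every induced subgraph $H$ of $G$, $v\in V(H)$ and $\ell\ge0$,
\[
\sum_{u:\,d_H(u,v)\ge\ell}|\Psi_H(v\to u)|\le 2M\,2^{-\ell/(3M)},\qquad \sum_u d_H(u,v)\,|\Psi_H(v\to u)|\le6M^2,
\]
where the second sum runs over the component of $v$.
\end{lem}
\begin{proof}
Define $a_\ell$ like $M$, but allowing only those $f$ that depend on vertices $u$ with $d_H(u,v)\ge\ell$. The first sum is at most $a_\ell$, as one sees by taking $f=\sum\pm X_u$. The second sum is therefore at most $\sum_{\ell\ge1}a_\ell$. Let $R=\lceil2M\rceil\le3M$. Since $a_\ell\le M$, it suffices to prove $a_\ell\le a_{\ell-R}/2$ for $\ell>R$.

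Given $H,v,f$, let $S$ be the sphere from Lemma~\ref{lem:sphere} and put $g(\xi)=\E[f\mid\I\cap S=\xi]$ for independent $\xi\subseteq S$. By the Markov property, $\Psi_H(v\to f)=\Psi_H(v\to g(\I\cap S))$. If $u\in S\setminus\xi$ and $\xi+u$ is independent, then $g(\xi+u)-g(\xi)$ is the influence of $u$ on $f$ in an induced subgraph of $H$. Its absolute value is thus at most $a_{\ell-R}$. Passing through $\xi\cap\xi'$ gives $|g(\xi)-g(\xi')|\le a_{\ell-R}|\xi\triangle\xi'|$, and the coupling gives $|\Psi_H(v\to f)|\le a_{\ell-R}/2$.
\end{proof}

We use Montel's theorem in the following form: a family of holomorphic functions on a connected open set that omit $0$ and $1$ and are uniformly bounded at one point is uniformly bounded on compact subsets.

\section{Random revealing}\label{sec:reveal}
Let $\mathbf U$ contain each vertex of $G$ independently with probability $\pi:=1/(e^2\Delta)$. Let $G_u$ be the component of $u$ in $\mathbf U$, which is empty if $u\notin\mathbf U$. A vertex lies in at most $(e\Delta)^s$ connected sets of size $s$, so
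\begin{equation}\label{eq:perc}
\Pr[|G_u|\ge s]\le e^{-s}\quad\text{for all }s\ge0 .
\end{equation}
The process in the next proof is the coordinate-by-coordinate localisation of Chen and Eldan~\cite{CE22}, which we follow in a weighted supremum norm.

\begin{lem}\label{lem:reveal}
Let $w\colon V(G)\to(0,\infty)$ and $L>0$ satisfy
\[
\sum_{u\in V(H)}|\Psi_H(v\to u)|\,w(u)\le Lw(v)
\]
for all induced subgraphs $H$ of $G$ and $v\in V(H)$. Then every $1$-Lipschitz $f$ satisfies
\[
\max_v\frac{|\Psi_G(v\to f)|}{w(v)}\le \frac{\pi^{-L/b}}{b}\ \E\max_u\frac{M(G_u)}{w(u)} .
\]
\end{lem}
\begin{proof}
Sample $\I$ and reveal the state of each vertex at an independent exponential time of rate one. Let $U_t$ be the set of vertices still hidden at time $t$. Then $(U_t,\I\setminus U_t)$ is a finite Markov chain. Given its state, $\I\cap U_t$ follows the hard-core model on $H_t:=U_t\setminus N(\I\setminus U_t)$. Write $\Cov_t$ and $\Var_t$ for conditional covariance and variance. Let $c_t(v):=\Cov_t(X_v,f)$, which vanishes for $v\notin H_t$, and let $\|c\|:=\max_v|c(v)|/w(v)$.

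Revealing a vertex outside $H_t$ does not change $c_t$. By the law of total covariance, revealing $u\in H_t$ changes $c_t(v)$ on average by
\[
-\frac{\Cov_t(X_v,X_u)}{\Var_tX_u}\,c_t(u).
\]
The drift of $c_t(v)$ for $v\in H_t$ is therefore at most
\[
b^{-1}\sum_u|\Psi_{H_t}(v\to u)|\,|c_t(u)|\le (L/b)\,w(v)\|c_t\|
\]
in absolute value. In the current state choose $v$ and a sign such that $\pm c_t(v)/w(v)=\|c_t\|$. After any jump the norm is at least the value of this linear functional. So the drift of $\|c_t\|$ is at least $-(L/b)\|c_t\|$, and hence $\E\|c_t\|\ge e^{-Lt/b}\|c_0\|$.

At time $t=\log(1/\pi)$ the set $U_t$ is distributed as $\mathbf U$. The components of $H_t$ are independent, and averaging $f$ over all but one of them preserves the Lipschitz property. Thus $|c_t(u)|\le M(G_u)$. Finally $|\Psi_G(v\to f)|\le|c_0(v)|/b$.
\end{proof}

\begin{prop}\label{prop:CI}
Suppose that $\sum_u|\Psi_H(v\to u)|\le K$ for all induced subgraphs $H$ of $G$ and all $v\in V(H)$. Then $M(G)$ is bounded in terms of $K$, $\Delta$ and $\lambda$ only.
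\end{prop}
\begin{proof}
The constants $C_1,C_2$ below depend only on $K,\Delta,\lambda$. For a graph on $n$ vertices, \eqref{eq:perc} gives $\E\max_u|G_u|\le1+\log n$. Apply Lemma~\ref{lem:reveal} with $w=1$ and the trivial bound $M(G_u)\le|G_u|$ to each induced subgraph of $G$. This shows that
\begin{equation}\label{eq:log}
M(H)\le C_1\log(2+|H|)\quad\text{for every induced subgraph $H$ of $G$.}
\end{equation}

Let $M=M(G)$. After passing to an induced subgraph, we may assume that $G$ is connected and that $M=|\Psi_G(v_0\to f)|$ for some $v_0$ and some $1$-Lipschitz $f$. Put
\[
w(u):=1+d_G(u,v_0)/M^2 .
\]
For $u,v$ in the same component of an induced subgraph $H$ we have $w(u)\le w(v)(1+d_H(u,v)/M^2)$. By Lemma~\ref{lem:decay}, the hypothesis of Lemma~\ref{lem:reveal} therefore holds with $L=K+6$. Using $w(v_0)=1$ and~\eqref{eq:log} we obtain
\[
M\le C_2\,\E\max_u\frac{\log(2+|G_u|)}{w(u)} .
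\]
Let $\kappa=\log(2\Delta)$ and $Y:=\max_u\bigl(|G_u|-\kappa\, d_G(u,v_0)\bigr)\ge0$. By~\eqref{eq:perc} we have $\Pr[Y\ge s]\le\sum_{r\ge0}\Delta^re^{-s-\kappa r}=2e^{-s}$, so $\E Y\le2$. Moreover $2+|G_u|\le(2+Y+\kappa M^2)\,w(u)$. Since $w\ge1$ and $\log w\le w$, Jensen's inequality gives
\[
M\le C_2\bigl(1+\log(4+\kappa M^2)\bigr),
\]
which bounds $M$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:interval}}\label{sec:proof}
We begin by adapting the separator argument of Shao and Shi~\cite{SS26} to the hard-core model.

\begin{lem}\label{lem:zf}
For every $M\ge1$ there is $\delta=\delta(M,\Delta)>0$ with the following property. If $M(G)\le M$ and $z_u=\lambda e^{\theta_u}$ with $\theta_u\in\mathbb C$ and $|\theta_u|<\delta$ for all $u$, then $Z_G(z)\neq0$.
\end{lem}
\begin{proof}
Let $R=\lceil8\Delta M\rceil$, and let $n=\Delta^{R+1}$, which bounds the size of a ball of radius $R$. Let $\eta>0$ be small in terms of $n$ and $\Delta$, and put $\delta=\eta/(8n)$. We prove the following by induction on $U\subseteq V(G)$. The function $Z_U(z)/Z_U(\lambda)$ has no zeros on the polydisc $|\theta_u|<\delta$, and its holomorphic logarithm $F(U)$ that vanishes at $\theta=0$ satisfies $|F(U)-F(U-v)|\le\eta$ for all $v\in U$.

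Given $v\in U$, let $S=S_U(v,r)$ be the sphere from Lemma~\ref{lem:sphere}. Put $B=B_U(v,r)$, $O=U\setminus B$ and
\[
g(I):=\sum_{u\in I\cap B}\theta_u+F\bigl(O\setminus N(I\cap S)\bigr)-F(O).
\]
By induction, adding a vertex to $I\cap S$ changes the middle term by at most $\Delta\eta$. Hence $|g|\le2n\Delta\eta$, and the coupling gives
\[
|\Psi_U(v\to g)|\le n\delta+\Delta\eta M/R\le\eta/4 .
\]
Let $E_1=\E[e^g\mid v\in\I]$ and $E_0=\E[e^g\mid v\notin\I]$, computed in $U$ at the real fugacity $\lambda$. Summing first over the part of the independent set in $O$ gives
\[
\frac{Z_U(z)}{Z_U(\lambda)}=e^{F(O)}\bigl(p_{U,v}E_1+(1-p_{U,v})E_0\bigr)=e^{F(U-v)}\Bigl(1+p_{U,v}\Bigl(\frac{E_1}{E_0}-1\Bigr)\Bigr).
\]
Expanding the exponential, we find $|E_1/E_0-1|\le\eta/4+O((n\Delta\eta)^2)\le\eta/2$. So the last factor is non-zero, and its principal logarithm has absolute value at most $\eta$.
\end{proof}

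\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:CI} gives (ii)$\Rightarrow$(iv), Lemma~\ref{lem:decay} gives (iv)$\Rightarrow$(iii), and Lemma~\ref{lem:zf} gives (iv)$\Rightarrow$(i). The implication (iii)$\Rightarrow$(ii) is trivial.

Assume (i), with $\varepsilon<\lambda$. Let $s_u$ be the sign of $\Cov(X_u,X_v)$. The functions $\zeta\mapsto p_{H,v}((\lambda+\varepsilon s_u\zeta)_u)$ are holomorphic on the unit disc, omit $0$ and $1$, and lie in $(0,1)$ at $\zeta=0$. By Montel's theorem their derivatives at $0$, which equal $(\varepsilon/\lambda)\sum_u|\Cov(X_u,X_v)|$, are uniformly bounded. This is (ii).

Finally assume (iii). A boundary condition on $S_H(v,\ell+1)$ amounts to passing to an induced subgraph $U$ that contains $B:=B_H(v,\ell-1)$. Delete each vertex of $U\setminus B$ at rate one, and let $U_t$ be what remains at time $t$. By~\eqref{eq:cov} and (iii) we have $|\frac{d}{dt}\E\,p_{U_t,v}|\le(1+\lambda)C\alpha^\ell$. At time $\ell\log(2\Delta)$ no vertex of $S_H(v,\ell)$ remains, except with probability at most $2^{-\ell}$. Hence $|p_{U,v}-p_{B,v}|=O(\ell\alpha^\ell+2^{-\ell})$, which gives SSM.
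\end{proof}

The next proof combines the use of Montel's theorem in~\cite{Reg23} with the bound on $L_1$ influences of bounded low degree polynomials by Markov's inequality, as in~\cite{FHKL16}.

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Graphs of bounded degree have a common zero-free disc around $0$, see~\cite{SS05}. Together with (i) this proves one direction.

Conversely, let $\Omega\supset[0,\lambda^\star]$ be connected, open and zero-free. Choose an open rectangle $\Omega'\supset[0,\lambda^\star]$ with closure in $\Omega$. The univariate functions $p_{H,v}$ are holomorphic on $\Omega$ and omit $0$ and $1$ on $\Omega\setminus\{0\}$. By Montel's theorem and the maximum principle they are bounded on $\Omega'$ by a common constant $C$. Let $\phi$ map the unit disc conformally onto $\Omega'$ with $\phi(0)=0$. Fix $H$ and $v$, and for $v\in U\subseteq V(H)$ write
\[
p_{U,v}(\phi(\zeta))=\sum_{k\ge0}a_k(U)\zeta^k,\qquad |a_k(U)|\le C .
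\]
The left side arises from the power series of $p_{H,v}(z)$ at $z=0$ by substituting $z_u=1_{u\in U}\,\phi(\zeta)$. Hence $a_k(U)$ is a polynomial of degree at most $k$ in the indicators $1_{u\in U}$.

Let $W\subseteq V(H)-v$, and delete each vertex of $W$ from $H$ independently with probability $t$. The expectation of $a_k$ is a polynomial in $t$ of degree at most $k$ that is bounded by $C$ on $[0,1]$. Markov's inequality for its derivative at $0$ gives
\[
\Bigl|\sum_{u\in W}\bigl(a_k(H)-a_k(H-u)\bigr)\Bigr|\le2k^2C .
\]
For $\lambda\in(0,\lambda^\star]$ it follows that $|\sum_{u\in W}(p_{H,v}-p_{H-u,v})|\le2C\sum_kk^2|\phi^{-1}(\lambda)|^k$. Take for $W$ the vertices positively correlated with $v$, and then the negatively correlated ones. By~\eqref{eq:cov} we obtain (ii).
\end{proof}

\section{Strong spatial mixing allows zeros}\label{sec:counter}
We first construct the example for the Ising model. A \emph{coupling matrix} on a finite set of \emph{sites} is a symmetric non-negative matrix $J$ with zero diagonal. With a field $h$, a configuration $\sigma$ of spins $\pm1$ has weight $\exp(\frac12\sigma^\top J\sigma+h^\top\sigma)$. We write $\av{\cdot}_{J,h}$, or $\av{\cdot}_h$, for the expectation, and $\tau(x,y):=\av{\sigma_x\sigma_y}_{J,0}$ for the \emph{two-point matrix}. Inequalities between vectors or matrices are entrywise, and $\|\cdot\|$ now denotes the Euclidean norm or the associated operator norm. For a coupling matrix $J'$ let $d'$ be the distance in the graph formed by its non-zero entries.

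\begin{prop}\label{prop:ising}
For every sufficiently small $\beta>0$ there are $C,c>0$ and coupling matrices $J$ on finite sets $\Lambda_0,\Lambda_1,\dots$, with entries in $\beta\mathbb Z$ and row sums at most $2$, such that:
\begin{enumerate}
\item[(a)] $|\Lambda_k|^{-1}\sum_{x,y\in\Lambda_k}\tau(x,y)\to\infty$ as $k\to\infty$;
\item[(b)] for every $k$, every coupling matrix $J'\le J$ on $\Lambda_k$, every $v\in\Lambda_k$ and every $\ell\ge1$,
\[
\bigl\langle\sigma_v\bigm|\sigma_x=1\text{ whenever }d'(v,x)\ge\ell\bigr\rangle_{J',0}\le Ce^{-c\ell}.
\]
\end{enumerate}
\end{prop}

We prove this in Sections~\ref{ssec:ineq}--\ref{ssec:decay} and deduce Theorem~\ref{thm:counter} in Section~\ref{ssec:encode}.

\subsection{Correlation inequalities}\label{ssec:ineq}
We use the following known results.
\begin{enumerate}
\item[(F1)] (Griffiths and FKG; see~\cite{FV17}.) For $h\ge0$ the quantities $\av{\sigma_x}$ and $\av{\sigma_x\sigma_y}$ are non-negative and non-decreasing in $J$ and $h$. For all real $h$ the law of $\sigma$ is stochastically increasing in $h$.
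\item[(F2)] (GHS~\cite{GHS70}.) For $h\ge0$,
\[
\Cov(\sigma_x,\sigma_u\sigma_v)\le\Cov(\sigma_x,\sigma_u)\av{\sigma_v}+\Cov(\sigma_x,\sigma_v)\av{\sigma_u}.
\]
Consequently $\av\sigma_{h+h'}\le\av\sigma_h+\tau h'$ for $h,h'\ge0$.
\item[(F3)] (Simon--Lieb~\cite{Lie80}, in the edge form of~\cite{DT16}.) Partition the sites and write $J=J_0+K$, where $J_0$ contains the couplings inside the parts and $K$ those between different parts. If $\tau_0$ is the two-point matrix of $J_0$, then $\tau\le\tau_0+\tau_0K\tau$. (The entry $(x,y)$ is usually stated for $x,y$ in different parts. For the remaining case attach a pendant site to $y$ as a new part and let its coupling tend to $0$.)
\item[(F4)] (Aizenman's tree bound~\cite{Aiz82}.) At $h=0$,
\[
\Cov(\sigma_x\sigma_y,\sigma_u\sigma_v)\ge\tau(x,u)\tau(y,v)+\tau(x,v)\tau(y,u)-2\sum_w\tau(x,w)\tau(y,w)\tau(u,w)\tau(v,w).
\]
\item[(F5)] (Lee--Yang~\cite{LY52}, with Hadamard factorisation.) For every vector $f\ge0$ there are $t_i>0$ with $\av{\exp(tf^\top\sigma)}_0=\prod_i(1+t^2/t_i^2)$ for all $t$.
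\item[(F6)] (Ding--Song--Sun~\cite[Theorem 1.1]{DSS23}.) For every real field $g$ and every $h\ge0$ we have $\av{\sigma_x}_{g+h}-\av{\sigma_x}_{g-h}\le2\av{\sigma_x}_h$.
\end{enumerate}

In the next two lemmas $J=J_0+K$ is as in (F3). Both use the comparison principle for linear differential inequalities: if $Y'(t)\le C(t)Y(t)$ with $C(t)\ge0$, and $Y(0)=0$, then $Y(t)\le0$ for $t\ge0$.

\begin{lem}\label{lem:gauss}
Suppose that $\bar\tau:=\sum_{m\ge0}(\tau_0K)^m\tau_0$ converges, and let $D$ be the diagonal part of $\bar\tau K\bar\tau$. Then $\bar\tau-\bar\tau D\bar\tau\le\tau\le\bar\tau$.
\end{lem}
\begin{proof}
For $t\in[0,1]$ define $\tau_t$ and $\bar\tau_t$ by replacing $K$ with $tK$. Iterating (F3) gives $\tau_t\le\bar\tau_t\le\bar\tau$. We have $\frac{d}{dt}\bar\tau_t=\bar\tau_tK\bar\tau_t$, while (F4) gives $\frac d{dt}\tau_t\ge\tau_tK\tau_t-\bar\tau_tD\bar\tau_t$. So $Y=\bar\tau_t-\tau_t$ satisfies
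\[
Y'\le YK\bar\tau_t+\bar\tau_tKY+\bar\tau_tD\bar\tau_t .
\]
The matrix $t\,\bar\tau_tD\bar\tau_t$ satisfies this with equality, and therefore dominates $Y$.
\end{proof}

The following is a block version of the mean-field bound of Thompson~\cite{Tho71}.

\begin{lem}\label{lem:mf}
If $h\ge0$ and $\bar m\ge0$ satisfy $\bar m=\av\sigma_{J_0,h+K\bar m}$, then $\av\sigma_{J,h}\le\bar m$.
\end{lem}
\begin{proof}
Let $m(t)$ and $C(t)\ge0$ be the mean and covariance matrix of $\sigma$ for the couplings $J_0+tK$ and the field $h+(1-t)K\bar m$. Then $m(0)=\bar m$, and (F2) gives $m'(t)\le C(t)K(m(t)-\bar m)$.
\end{proof}

\subsection{A critical hierarchical ferromagnet}\label{ssec:construct}
Put $A=10^4$ and let $q$ be a sufficiently large integer. The terms $O(1/q)$ and $o(1)$ in this subsection and the next refer to $q\to\infty$ and are uniform in all other data. For matrices they are meant in operator norm.

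Let $d=16q^2$. By Friedman's theorem~\cite{Fri08} we can fix $n_0\ge q$ such that for every $j\ge0$ there is a $d$-regular graph on $n_j:=n_0q^j$ vertices whose random walk matrix $\Theta_j$ satisfies $\|\Theta_j-\Pi_j\|\le1/q$. Here $\Pi_j$ is the orthogonal projection onto the constant vectors. Let $B_j$ be the $n_{j+1}\times n_j$ matrix obtained by stacking $q$ copies of $\Theta_j/q$. Its row sums are $1/q$, its column sums are $1$, and $\|B_j\|=q^{-1/2}$.

Fix $0<\beta\le1/(dq^2)$. We define recursively a model on $\Lambda_j$ with a set $P_j\subseteq\Lambda_j$ of $n_j$ \emph{ports}. Let $R_j$ and $T_j$ denote the restrictions of its two-point matrix to $\Lambda_j\times P_j$ and $P_j\times P_j$, and put $g_j:=n_j^{-1}\sum_{x,y}T_j(x,y)\ge1$.
\begin{itemize}
\item The model $\Lambda_0=P_0$ has no couplings.
\item Let $s_j$ be the largest multiple of $dq\beta$ with $s_j^2g_j\le1-1/A$. The model $\Lambda_{j+1}$ consists of $q$ disjoint copies of $\Lambda_j$, its \emph{children}, and a new set $P_{j+1}$, which is coupled to the ports of each child by the matrix $s_jB_j$.
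\end{itemize}
The copies of $P_i$ in $\Lambda_k$ form \emph{layer} $i$, which has $n_k$ sites. A site of layer $i$ has total coupling $s_{i-1}$ to layer $i-1$ and $s_i$ to layer $i+1$, when these exist. All couplings are multiples of $\beta$, and the row sums are at most $2$ because $s_j\le1$.

\begin{lem}\label{lem:tune}
For all $j\ge1$ we have $T_j=I+(A-1)\Pi_j+O(1/q)$ and $s_j\le1/100$. For all $j\ge0$ we have $\|T_j\|\le2A$ and $0<s_j^2\|T_j\|\le1-1/(2A)$.
\end{lem}
\begin{proof}
Since $T_0=I$, all assertions follow from the first one and the choice of $s_j$. Put $r_j(w):=\|R_j(w,\cdot)\|$ and $\Gamma_j:=\|\diag(r_j)R_j\|^2$. We assume that $\|T_j\|\le2A$ and $\Gamma_j\le2(2A)^4$, which holds for $j=0$. We deduce these two bounds and the first assertion for $j+1$.

Partition $\Lambda_{j+1}$ into the children, whose union we call $V'$, and the single sites of $P=P_{j+1}$. Let $L$ be the $V'\times P$ block of $\tau_0K$, which equals $s_jR_jB_j^\top$ on each child. Let
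\[
Q:=qs_j^2B_jT_jB_j^\top=s_j^2g_j\Pi_{j+1}+O(1/q)=(1-1/A)\Pi_{j+1}+O(1/q).
\]
Then $\|Q\|<1$, and $\bar T:=(I-Q)^{-1}=I+(A-1)\Pi_{j+1}+O(1/q)$ has norm at most $2A$. Summing the series of Lemma~\ref{lem:gauss} gives
\[
\bar\tau_{PP}=\bar T,\qquad\bar\tau_{V'P}=L\bar T,\qquad\bar\tau_{V'V'}=(\tau_0)_{V'V'}+L\bar TL^\top .
\]
The diagonal blocks of $\bar\tau K\bar\tau$ are $2Q\bar T^2$ and $2L\bar T^2L^\top$. The first equals $2A(A-1)\Pi_{j+1}+O(1/q)$, so $D(w,w)=O(1/q)$ for $w\in P$. For $w\in V'$ we have $\|L(w,\cdot)\|\le r_j(w)/\sqrt q$, so $D(w,w)\le8A^2r_j(w)^2/q$. Summing over the $q$ children gives $\|L^\top D_{V'V'}L\|\le8A^2\Gamma_j/q$. By Lemma~\ref{lem:gauss},
\[
0\le\bar T-T_{j+1}\le\bar T\bigl(D_{PP}+L^\top D_{V'V'}L\bigr)\bar T=O(1/q).
\]
This proves the assertions about $T_{j+1}$.

Finally, $\tau\le\bar\tau$ gives $r_{j+1}\le2A$ on $P$ and $r_{j+1}\le2Ar_j/\sqrt q$ on $V'$. Therefore
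\[
\Gamma_{j+1}\le(2A)^4+q\cdot\frac{(2A)^2}{q}\cdot\Gamma_j\cdot\frac{(2A)^2}q\le2(2A)^4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ising}(a)]
Let $k\ge2$, and let $n_ku_i$ be the sum of $\tau(x,y)$ over $x$ in layer $i$ and $y\in P_k$. Then $u_k=g_k\ge2$. By (F3) we have $\tau\le I+J\tau$, so
\[
u_k\le1+\frac{u_{k-1}}{100},\qquad u_i\le\frac{u_{i-1}+u_{i+1}}{100}\quad(2\le i<k).
\]
Downward induction gives $u_{i-1}\ge2u_i$ for $2\le i\le k$. Thus $u_1\ge2^k$, whereas $|\Lambda_k|=(k+1)n_k$.
\end{proof}

\subsection{Decay of boundary effects}\label{ssec:decay}
Although the linear response of the bottom layers to the ports is large, the response saturates at a very small value.

\begin{lem}\label{lem:sat}
Let $v$ be a site in layer $i\le j$ of $\Lambda_{3j}$, and let $0\le h\le1$ be supported on $P_{3j}$. Then $\av{\sigma_v}_h\le400A\sqrt{n_i}\,10^{-j}$.
\end{lem}
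\begin{proof}
On $\mathbb R^{P_k}$ we use the normalised inner product $(f,f'):=f^\top f'/n_k$ and its norm $|f|$. For these norms $B_k^\top$ is a contraction with adjoint $qB_k$. For $f\ge0$ on $P_k$ let $M_k(f)$ be the restriction to $P_k$ of $\av\sigma_f$ in the model $\Lambda_k$. Define
\[
\psi_k(y):=y^{-1}\sup\{(f,M_k(f)):f\ge0,\ |f|^2\le s_k^2y\}\qquad(y>0).
\]
By (F5), for $f\ge0$ and $t\ge0$ we have $(tf,M_k(tf))=n_k^{-1}\sum_l2t^2/(t^2+t_l^2)$, which increases with $t$. So $\psi_k$ is a supremum of functions of the form $n_k^{-1}\sum_l2s_k^2/(s_k^2y+t_l^2)$, whose limits at $y=0$ are $s_k^2(f,T_kf)$ with $|f|=1$. Hence $\psi_k$ is convex, non-increasing and at most $1-1/(2A)$.

Let $h\ge0$ be a field on $P_{k+1}$. By Brouwer's theorem there is $m\in[0,1]^{P_{k+1}}$ with
\begin{equation}\label{eq:fix}
m=\tanh\bigl(h+s_kqB_kM_k(f)\bigr),\qquad\text{where } f:=s_kB_k^\top m .
\end{equation}
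By Lemma~\ref{lem:mf} we have $M_{k+1}(h)\le m$, and on each child $\av\sigma_h$ is at most $\av\sigma_f$ computed in $\Lambda_k$. Since $|f|\le s_k|m|$ and $\tanh x\le x$ for $x\ge0$, taking the inner product with $m$ gives
\begin{equation}\label{eq:m}
|m|^2\le|m||h|+|m|^2\psi_k(|m|^2).
\end{equation}
In particular $|m|\le2A|h|$.

We claim that $\psi_k(x_k^2)\le1/2$ for $x_k:=2\cdot2500^{-k}$. For $k=0$ this follows from $|M_0(f)|\le1$. If it holds for $k$, then convexity gives $\psi_k(\eta^2x_k^2)\le1-\eta^2/2$ for $0<\eta\le1$, and~\eqref{eq:m} yields
\begin{equation}\label{eq:max}
|m|\le\max\{\eta x_k,\ 2|h|/\eta^2\}.
\end{equation}
Take $\eta=1/50$. If $|h|\le s_{k+1}x_{k+1}\le x_{k+1}/100$, then $|m|\le50x_{k+1}$, and so $(h,M_{k+1}(h))\le x_{k+1}^2/2$. This proves the claim.

Now let $h_{3j}$ be the field in the statement, and recursively let $h_k$ be the field $f$ that~\eqref{eq:fix} associates with $h_{k+1}$. For $k\ge1$, \eqref{eq:max} with $\eta=1$ gives $|h_k|\le\max\{x_k,|h_{k+1}|/50\}$. Hence $|h_j|\le\max\{x_j,50^{-2j}\}=x_j$. Below level $j$ we use $|h_k|\le2As_k|h_{k+1}|$, where $2As_k\le200$ for $k\ge1$ and $2As_0\le100\cdot200$. This gives $|h_i|\le100\cdot200^jx_j\le200\cdot10^{-j}$. By (F2),
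\[
\av{\sigma_v}_h\le M_i(h_i)(v)\le(T_ih_i)(v)\le2A\sqrt{n_i}\,|h_i| .\qedhere
\]
\end{proof}

Removing couplings can increase distances enormously. The next lemma shows that correlations then drop accordingly.

\begin{lem}\label{lem:sub}
There is a constant $C_0$ such that for every $j$ and every coupling matrix $J'\le J$ on $\Lambda_j$, the two-point matrix of $J'$ satisfies $\tau'(x,y)\le C_0^{j+1}e^{-d'(x,y)/q}$.
\end{lem}
\begin{proof}
Let $\rho\colon\Lambda_j\to\mathbb Z$ satisfy $|\rho(x)-\rho(y)|\le1$ whenever $J'(x,y)>0$. For a matrix $X$ indexed by sites put $\widehat X(x,y):=X(x,y)e^{|\rho(x)-\rho(y)|/q}$. Then $\widehat{XY}\le\widehat X\widehat Y$ for $X,Y\ge0$. Writing $T$ for the restriction of $\tau'$ to the ports, we claim that for all such $J'$ and $\rho$,
\begin{equation}\label{eq:claim}
\|\widehat T\|\le1.1\,\|T_j\| .
\end{equation}
This is clear for $j=0$. Assume it for $j$, and consider $J'$ and $\rho$ on $\Lambda_{j+1}$. Let $K_i\le s_jB_j$ be the couplings between $P=P_{j+1}$ and the ports of the $i$th child. Let $T^{(i)}$ be the two-point matrix on those ports when that child is taken on its own. Two applications of (F3) give $T\le I+QT$, where now $Q:=\sum_iK_iT^{(i)}K_i^\top$. Therefore
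\begin{equation}\label{eq:TQ}
\widehat T\le I+\widehat Q\widehat T .
\end{equation}
For $U\subseteq P$ let $1_U$ be the coordinate projection. The induction hypothesis gives
\begin{equation}\label{eq:QUW}
\|\widehat Q_{UW}\|\le1.1\,e^{2/q}\,\|T_j\|\sum_{i=1}^q\|1_UK_i\|\,\|1_WK_i\|\qquad(U,W\subseteq P).
\end{equation}
Recall that $s_j^2\|T_j\|\le1$, and note that $qB_jB_j^\top=\Pi_{j+1}+E$ with $\|E\|\le1/q$. Call a set $\{x\in P:|\rho(x)-r|\le2\}$ with $r\in\mathbb Z$ a \emph{window}.

\emph{Case 1: every window has at most $0.8|P|$ elements.} The matrix $K_iK_i^\top$ is at most $s_j^2B_jB_j^\top$ and vanishes unless $|\rho(x)-\rho(y)|\le2$. Restricted to such entries, $\Pi_{j+1}$ is symmetric with row sums at most $0.8$. Restricted to the entries with one fixed value of $\rho(x)-\rho(y)$, the matrix $E$ is a direct sum of submatrices and has norm at most $1/q$. Thus $\|K_i\|^2\le s_j^2(0.8+5/q)/q$. Now~\eqref{eq:QUW} gives $\|\widehat Q\|\le0.88+o(1)$, and~\eqref{eq:TQ} gives $\|\widehat T\|\le10$.

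\emph{Case 2: some window $W$ has $(1-p)|P|$ elements, with $p<0.2$.} Let $U=P\setminus W$. We have $\|1_UK_i\|^2\le s_j^2(p+1/q)/q$, and similarly for $W$. So~\eqref{eq:QUW} gives
\[
\|\widehat Q_{UU}\|\le1.1p+o(1),\qquad\|\widehat Q_{UW}\|\le1.1\sqrt{p(1-p)}+o(1).
\]
The matrices $N:=(I-\widehat Q_{UU})^{-1}$ and $F:=N\widehat Q_{UW}$ are non-negative, with $\|N\|\le2$, $\|F\|\le1$ and
\[
(1-p)\|F\|^2\le p\Bigl(\frac{1.1(1-p)}{1-1.1p}\Bigr)^2+o(1)\le1.3p+o(1).
\]
From~\eqref{eq:TQ} we get first $\widehat T_{UW}\le F\widehat T_{WW}$, and then $\widehat T_{UU}\le N+F\widehat T_{WU}\le N+F\widehat T_{WW}F^\top$. In block form,
\[
\widehat T\le\begin{pmatrix}0&0\\0&N\end{pmatrix}+\begin{pmatrix}I\\F\end{pmatrix}\widehat T_{WW}\begin{pmatrix}I\\F\end{pmatrix}^{\!\top}.
\]
By (F1) we have $\widehat T_{WW}\le e^{4/q}(T_{j+1})_{WW}$, which by Lemma~\ref{lem:tune} has norm at most $1+A(1-p)+o(1)$. Hence
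\[
\|\widehat T\|\le2+(1+\|F\|^2)\bigl(1+A(1-p)\bigr)+o(1)\le4+1.06A+o(1).
\]
As $\|T_{j+1}\|=A+o(1)$, this proves~\eqref{eq:claim} in both cases.

It remains to pass from the ports to all sites. Let $a_j$ and $b_j$ be the suprema, over $J'$ and $\rho$, of the norms of $\widehat{\tau'}$ and of its $\Lambda_j\times P_j$ block. Define $V'$, $\tau_0'$ and $L$ for $J'$ as in the proof of Lemma~\ref{lem:tune}. Then $\|\widehat L\|\le2b_j$, and (F3) gives $\tau'_{V'P}\le LT$ and $\tau'_{V'V'}\le(\tau'_0)_{V'V'}+LTL^\top$. Since $\|\widehat T\|\le2A$, we obtain
\[
b_{j+1}\le2A(1+2b_j),\qquad a_{j+1}\le a_j+2A(1+2b_j)^2 .
\]
So $a_j\le C_0^{j+1}$ for a suitable $C_0$. To finish, take $\rho=d'(x,\cdot)$ on the component of $x$ and $\rho=0$ elsewhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ising}(b)]
From now on $q$ is fixed. Since $\Lambda_k$ is contained in $\Lambda_{k+1}$ and couplings may be set to zero, we may assume that $k\ge3\ell$. Let $m_x$ be the conditional mean of $\sigma_x$, and let $v$ lie in layer $i$. Let $c_1\in(0,1)$ be a small constant and put $j=\lfloor c_1\ell\rfloor$.

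Suppose first that $i>c_1\ell/\log q$. Merging the conditioned sites into one and applying (F3) gives $m_x\le\sum_yJ'(x,y)m_y$ at every unconditioned site $x$. From layer $2$ upwards the row sums are at most $1/50$. Hence $m_v\le50^{-\min\{\ell,i-1\}}$.

Now suppose that $i\le c_1\ell/\log q$, so that $i\le j$. Let $\Lambda$ be the copy of $\Lambda_{3j}$ containing $v$, and let $S=\{x\in\Lambda:d'(v,x)<\ell\}$. Setting all spins outside $S$ to $1$ can only increase $m_v$. It produces a field $h+h'$ on $S$. Here $h\le1$ comes from the sites outside $\Lambda$ and is supported on the ports of $\Lambda$, while $h'\le2$ is supported on sites with $d'(v,x)=\ell-1$. By (F1), (F2) and Lemmas~\ref{lem:sat} and~\ref{lem:sub},
\[
m_v\le400A\sqrt{n_0}\,e^{c_1\ell/2}\,10^{-j}+2\,|\Lambda_{3j}|\,C_0^{3j+1}e^{-(\ell-1)/q}.
\]
Since $|\Lambda_{3j}|=(3j+1)n_0q^{3j}$, both terms decay exponentially in $\ell$ when $c_1$ is small.
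\end{proof}

\subsection{Passing to the hard-core model}\label{ssec:encode}
A \emph{chain} is obtained from a sequence of disjoint graphs, its \emph{modules}, by adding all edges between consecutive modules. Its induced subgraphs are again chains, possibly with empty modules. For a chain $F$ and $a,b\in\{\pm1\}$, let $Z^{ab}_F$ be the partition function of $F$ after deleting the first module if $a=1$ and the last module if $b=1$. Define $\beta_F(\lambda)$ by
\[
e^{4\beta_F}=\frac{Z_F^{++}Z_F^{--}}{Z_F^{+-}Z_F^{-+}} .
\]
Then $\log Z_F^{ab}$ equals $\beta_Fab$ plus an affine function of $a$ and $b$. So $F$ acts on the spins $a,b$ as a coupling $\beta_F$ together with two fields.

\begin{lem}\label{lem:link}
There are arbitrarily small $\beta>0$ for which there exist a chain $F$ and numbers $1<\lambda^\star<\lambda_1\le2$ such that $\beta_F(\lambda^\star)=\beta$, and $0\le\beta_{F'}(\lambda)\le\beta$ for all induced subgraphs $F'$ of $F$ and all $\lambda\in(0,\lambda_1]$.
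\end{lem}
\begin{proof}
Fix a large integer $\kappa$. Let $r\to\infty$ and put $w=2^{-r}$ and $n=\kappa2^r$; implied constants may depend on $\kappa$. Let $F_0$ be the chain with modules $C_0,D_1,C_1,\dots,D_n,C_n$, where each $C_i$ consists of $r$ disjoint triangles and each $D_i$ of $2r$ isolated vertices.

Let $F$ be an induced subgraph of $F_0$. If $F$ has an empty module, then $\beta_F=0$. Otherwise put $\sigma_0=a$ and $\sigma_{n+1}=b$, and for $1\le i\le n$ put $\sigma_i=1$ if the independent set meets $D_i$ and $\sigma_i=-1$ if not. The module $C_i$ contributes a factor $Z_{C_i\cap F}$ exactly when $\sigma_i=\sigma_{i+1}=-1$. We thus obtain an Ising path with couplings $J_0,\dots,J_n$ and interior fields $h_1,\dots,h_n$ given by
\[
e^{4J_i}=Z_{C_i\cap F}(\lambda),\qquad e^{2h_i}=\bigl(Z_{D_i\cap F}(\lambda)-1\bigr)e^{-2J_{i-1}-2J_i}.
\]
Let $\beta_F^0$ be the coupling between the ends when all $h_i$ are replaced by $0$, so that $\tanh\beta_F^0=\prod_i\tanh J_i$. Let $X,X'$ be independent copies of $\sum_ih_i\sigma_i$ for the path without fields, conditioned on $\sigma_0=1$ and $\sigma_{n+1}=-1$. The quantity $e^{4\beta_F}-1$ is the determinant of the transfer matrix of the path divided by the product of its off-diagonal entries. The determinant does not depend on the fields, so
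\begin{equation}\label{eq:link}
0<e^{4\beta_F}-1=\frac{e^{4\beta^0_F}-1}{\E\cosh(X-X')}\le\frac{e^{4\beta_F^0}-1}{1+\Var X}.
\end{equation}
In particular $\beta_F\le\beta_F^0\le\gamma:=\beta^0_{F_0}$, and $\gamma$ is strictly increasing in $\lambda$.

For $F_0$ all couplings equal $J$ and all fields equal $h$, where
\[
e^{4J}=(1+3\lambda)^r,\qquad e^{2h}=\frac{(1+\lambda)^{2r}-1}{(1+3\lambda)^r}.
\]
We have $e^{2h(1)}=1-w^2$, and $h'(\lambda)\sim r/8$ on $[1,1+w]$. So $h$ vanishes at some $\lambda_0>1$ with $\lambda_0=1+O(w^2/r)$. Put $\lambda_1:=\lambda_0+w^{3/2}/r$. Then $h(\lambda_1)\sim w^{3/2}/8$, and $e^{-2J}=w(1+O(w^{3/2}))$ on $[1,\lambda_1]$. Consequently $\tanh\gamma(\lambda_1)\to e^{-2\kappa}$ and
\[
\beta_{F_0}(\lambda_0)=\gamma(\lambda_0)=\gamma(\lambda_1)-O(w^{3/2}).
\]

We claim that $\beta_F(\lambda_1)\le\gamma(\lambda_1)-\Omega(w)$ uniformly in $F$. If $F$ omits a vertex of some $C_i$, then $e^{4J_i}\le\frac34e^{4J}$. This lowers $\log\tanh J_i$ by $\Omega(w)$, and the claim follows. Otherwise $\beta^0_F=\gamma$, and by~\eqref{eq:link} it suffices to show that $\Var X=\Omega(w)$. With probability at least $(n+1)e^{-2J}(1+e^{-2J})^{-n-1}=\Omega(1)$ the conditioned path has exactly one sign change, whose position $\nu\in\{0,\dots,n\}$ is then uniform. Hence $\Var X=\Omega(\Var\sum_{i\le\nu}h_i)$. If $F$ omits a vertex of some $D_i$, then $h_i\le-1/3$, and the last variance is $\Omega(1/n)$. If $F=F_0$, it is $\Omega(h^2n^2)$. Both bounds are $\Omega(w)$, which proves the claim.

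Fix $r$ large, and let $(F,\lambda^\star)$ maximise $\beta_F(\lambda)$ over all $F$ and $\lambda\in[0,\lambda_1]$. The maximum $\beta$ lies between $\gamma(\lambda_0)$ and $\gamma(\lambda_1)$, so it is small when $\kappa$ is large, and $\lambda^\star\ge\lambda_0$. The claim shows that $\lambda^\star\ne\lambda_1$.
\end{proof}

To cancel the fields we use \emph{tails}: chains whose modules are cliques of sizes $a_1,a_2,\ldots\le12$. Deleting the first module of a tail divides its partition function by $1+R$, where
\[
R=\frac{a_1\lambda}{1+\dfrac{a_2\lambda}{1+\cdots}}\,.
\]
For $0<c\le24$ the map $x\mapsto c/(1+x)$ sends $[0,24]$ into $[c/25,c]$, and in the coordinate $\log x$ it contracts by the factor $\theta:=24/25$. For $c=0$ it is constant. So for $\lambda\le2$,
\begin{equation}\label{eq:tail}
\text{the first $m$ modules of a tail determine $R$ up to an error $O(\theta^m)$.}
\end{equation}
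If $1\le\lambda\le2$, then every $R\in[1,3]$ equals $a\lambda/(1+R')$ for some $R'\in[1,3]$ and some integer $1\le a\le12$: choose $a\lambda\in[2R,4R]$. Iterating, we see that tails realise every factor $1+R\in[2,4]$ to arbitrary precision.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $\beta,F,\lambda^\star,\lambda_1$ from Lemma~\ref{lem:link}, with $\beta$ small enough for Proposition~\ref{prop:ising}. We build a graph $G_k$ from $\Lambda_k$. Replace each site $x$ by a set $Y_x$ of $t$ isolated vertices, and put $\sigma_x=1$ if $\I$ meets $Y_x$ and $\sigma_x=-1$ otherwise. For each pair $\{x,y\}$ add $J(x,y)/\beta$ copies of $F$, called \emph{links}, joining the first module completely to $Y_x$ and the last module completely to $Y_y$.

At fugacity $\lambda^\star$ the spins follow the Ising model with couplings $J$ and fields $h_x=\frac12\log((1+\lambda^\star)^t-1)+O(1)$, because each site meets at most $2/\beta$ links. Fix $t$, independently of $k$, so that $e^{2h_x}\ge2$ for all $x$. Then $e^{2h_x}$ is a product of boundedly many numbers in $[2,4]$. For each factor attach a tail that approximates it, joining its first module completely to $Y_x$. Such a tail lowers $h_x$ by $\frac12\log(1+R)$. By continuity, the tails can be taken so long that, with the residual fields,
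\begin{equation}\label{eq:var}
\Var\sum_x\sigma_x\ge\frac12\sum_{x,y}\tau(x,y).
\end{equation}
The degrees of $G_k$ are bounded independently of $k$. Let $\cG$ consist of all induced subgraphs of the graphs $G_k$.

\emph{Proof of (b) and (c).} Let $Y=\bigcup_xY_x$. We have $\E[\,|\I\cap Y|\mid\sigma]=c\sum_x(1+\sigma_x)/2$ for some $c\ge1$. By~\eqref{eq:var} and Proposition~\ref{prop:ising}(a),
\[
\frac{\Var\sum_{u\in Y}X_u}{\sum_{u\in Y}\Var X_u}\ge\frac{\Var\sum_x\sigma_x}{t\,|\Lambda_k|}\longrightarrow\infty .
\]
By~\eqref{eq:cov} the influence matrix is similar to the correlation matrix of $(X_u)_u$, and the left side is a Rayleigh quotient of the latter. This proves (b). In particular (ii) fails at $\lambda^\star$. By Theorem~\ref{thm:interval} the closure of the set of zeros meets $[0,\lambda^\star]$. It avoids a disc around $0$, which proves (c).

\emph{Proof of (a).} Let $\lambda\le\lambda_1$, let $H$ be a connected induced subgraph of $G_k$, and let $v\in V(H)$. Boundary conditions amount to deleting vertices. So it suffices to show, for large $\ell$, that the numbers $p_{U,v}$ with $B_H(v,\ell)\subseteq U\subseteq V(H)$ agree up to an exponentially small error.

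If $v$ is at distance at least $\ell/4$ from $Y$ in $H$, then either $H$ is contained in a link, which has bounded size, or $v$ lies in a tail. In the first case there is nothing to prove. In the second, $p_{U,v}=\lambda/(a\lambda+(1+R_-)(1+R_+))$, where $a$ is the size of the module of $v$ and $R_\pm$ are the continued fractions on its two sides, and~\eqref{eq:tail} applies to both. We may therefore assume that $v$ is within distance $\ell/4$ of $Y$.

Call a site $x$ \emph{present} if $Y_x$ meets $H$, and call the components of $H\setminus Y$ \emph{pieces}. The spins of the present sites follow an Ising model with some real fields and, by Lemma~\ref{lem:link}, with couplings $0\le J'\le J$. By~\eqref{eq:link}, $J'(x,y)>0$ exactly when a piece of a link is adjacent to both $Y_x$ and $Y_y$. Let $X$ be the set of one or two sites $x$ such that $Y_x$ contains $v$ or is adjacent in $H$ to the piece of $v$. Let $\Lambda$ be the set of sites at $d'$-distance less than $r:=\lfloor c_2\ell\rfloor$ from $X$.

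For a small constant $c_2>0$, the ball $B_H(v,\ell)$ contains $Y_x\cap V(H)$ for all $x$ within $d'$-distance $r$ of $X$. For $x\in\Lambda$ it also contains all pieces of links adjacent to $Y_x$, and the first $\ell/2$ modules of all pieces of tails adjacent to $Y_x$. In the hard-core model on $U$, condition on the spins outside $\Lambda$. The spins in $\Lambda$ then follow the Ising model with couplings $J'$ and field $g^U+h'$. Here $g^U$ does not depend on the conditioning, and $|h'_x|\le h_x:=\sum_{y\notin\Lambda}J'(x,y)$. Given all spins, the probability that $v\in\I$ is a function $\varphi^U(\sigma_X)\in[0,1]$.

Let $g$ and $\varphi$ be these data for $U=V(H)$. By~\eqref{eq:tail}, they differ pointwise from $g^U$ and $\varphi^U$ by $O(\theta^{\ell/4})$. Replacing $g^U,\varphi^U$ by $g,\varphi$ therefore causes an error $O(|\Lambda|\theta^{\ell/4})$. This is exponentially small for small $c_2$, since $|\Lambda|\le2(2/\beta)^r$. Finally, the monotone coupling from (F1), together with (F6) and Proposition~\ref{prop:ising}(b), gives for the model on $\Lambda$
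\[
\bigl|\av\varphi_{g+h'}-\av\varphi_{g+h}\bigr|\le\frac12\sum_{x\in X}\bigl(\av{\sigma_x}_{g+h}-\av{\sigma_x}_{g-h}\bigr)\le\sum_{x\in X}\av{\sigma_x}_h\le2Ce^{-cr}.
\]
So $p_{U,v}$ is exponentially close to $\av\varphi_{g+h}$, which does not depend on $U$. None of the constants depends on $k$, $H$ or $\lambda$.
\end{proof}

\section{Concluding remarks}\label{sec:end}
For hereditary families of bounded degree and a fixed fugacity, we now have
\[
\text{VSSM}\ \Longrightarrow\ \text{bounded total influence}\iff\text{multivariate zero-freeness}\ \Longrightarrow\ \text{SSM},
\]
and neither outer implication can be reversed. We leave two questions open.

First, the proof of Theorem~\ref{thm:interval} uses the expansion at $0$. We do not know whether univariate zero-freeness near a single point $\lambda>0$ implies the conditions of Theorem~\ref{thm:main} at that point.

Second, the graphs in Theorem~\ref{thm:counter} have very large degree and many short cycles. Some short cycles are unavoidable, because SSM does imply zero-freeness when the girth is large in terms of the SSM constants~\cite{PRR26}. It would be interesting to know whether there is an example of maximum degree three.

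\begin{thebibliography}{CFG+24}
\bibitem[Aiz82]{Aiz82} M.~Aizenman, Geometric analysis of $\phi^4$ fields and Ising models. Parts I and II, \emph{Comm. Math. Phys.} 86 (1982).
\bibitem[AASV21]{AASV21} Y.~Alimohammadi, N.~Anari, K.~Shiragur and T.-D.~Vuong, Fractionally log-concave and sector-stable polynomials: counting planar matchings and more, \emph{STOC} 2021.
\bibitem[ALO20]{ALO20} N.~Anari, K.~Liu and S.~Oveis Gharan, Spectral independence in high-dimensional expanders and applications to the hardcore model, \emph{FOCS} 2020.
\bibitem[Bar16]{Bar16} A.~Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Springer, 2016.
\bibitem[CE22]{CE22} Y.~Chen and R.~Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains, \emph{FOCS} 2022.
\bibitem[CFG+24]{CFGZZ24} X.~Chen, W.~Feng, H.~Guo, X.~Zhang and Z.~Zou, Deterministic counting from coupling independence, arXiv:2410.23225.
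\bibitem[CLV24]{CLV24} Z.~Chen, K.~Liu and E.~Vigoda, Spectral independence via stability and applications to Holant-type problems, \emph{TheoretiCS} 3 (2024); arXiv:2106.03366.
\bibitem[CS07]{CS07} M.~Chudnovsky and P.~Seymour, The roots of the independence polynomial of a clawfree graph, \emph{J. Combin. Theory Ser. B} 97 (2007).
\bibitem[CSS26]{CSS26} Y.~Chen, S.~Shao and K.~Shi, Zero-freeness of the hard-core model with bounded connective constant, arXiv:2604.02746.
\bibitem[CZ23]{CZ23} X.~Chen and X.~Zhang, A near-linear time sampler for the Ising model with external field, \emph{SODA} 2023.
\bibitem[DS87]{DS87} R.~L.~Dobrushin and S.~B.~Shlosman, Completely analytical interactions: constructive description, \emph{J. Stat. Phys.} 46 (1987).
\bibitem[DSS23]{DSS23} J.~Ding, J.~Song and R.~Sun, A new correlation inequality for Ising models with external fields, \emph{Probab. Theory Related Fields} 186 (2023); arXiv:2107.09243.
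\bibitem[DT16]{DT16} H.~Duminil-Copin and V.~Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, \emph{Comm. Math. Phys.} 343 (2016).
\bibitem[Dys69]{Dys69} F.~J.~Dyson, Existence of a phase-transition in a one-dimensional Ising ferromagnet, \emph{Comm. Math. Phys.} 12 (1969).
\bibitem[FHKL16]{FHKL16} Y.~Filmus, H.~Hatami, N.~Keller and N.~Lifshitz, On the sum of the $L_1$ influences of bounded functions, \emph{Israel J. Math.} 214 (2016).
\bibitem[Fri08]{Fri08} J.~Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008).
\bibitem[FV17]{FV17} S.~Friedli and Y.~Velenik, \emph{Statistical Mechanics of Lattice Systems}, Cambridge University Press, 2017.
\bibitem[Gam23]{Gam23} D.~Gamarnik, Correlation decay and the absence of zeros property of partition functions, \emph{Random Structures Algorithms} 62 (2023).
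\bibitem[GHS70]{GHS70} R.~B.~Griffiths, C.~A.~Hurst and S.~Sherman, Concavity of magnetization of an Ising ferromagnet in a positive external field, \emph{J. Math. Phys.} 11 (1970).
\bibitem[Lie80]{Lie80} E.~H.~Lieb, A refinement of Simon's correlation inequality, \emph{Comm. Math. Phys.} 77 (1980).
\bibitem[LSS19]{LSS19} J.~Liu, A.~Sinclair and P.~Srivastava, Correlation decay and partition function zeros: algorithms and phase transitions, arXiv:1906.01228.
\bibitem[LWYY24]{LWYY24} J.~Liu, C.~Wang, Y.~Yin and Y.~Yu, Phase transitions via complex extensions of Markov chains, arXiv:2411.06857.
\bibitem[LY52]{LY52} T.~D.~Lee and C.~N.~Yang, Statistical theory of equations of state and phase transitions. II. Lattice gas and Ising model, \emph{Phys. Rev.} 87 (1952).
\bibitem[PR17]{PR17} V.~Patel and G.~Regts, Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials, \emph{SIAM J. Comput.} 46 (2017).
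\bibitem[PRR26]{PRR26} H.~Peters, G.~Regts and J.~Reppekus, Decay of correlations and zeros for the hard-core model, arXiv:2603.17858.
\bibitem[Reg23]{Reg23} G.~Regts, Absence of zeros implies strong spatial mixing, \emph{Probab. Theory Related Fields} 186 (2023).
\bibitem[SS05]{SS05} A.~D.~Scott and A.~D.~Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma, \emph{J. Stat. Phys.} 118 (2005).
\bibitem[SS26]{SS26} S.~Shao and K.~Shi, Coupling independence implies zero-freeness, arXiv:2610.12456.
\bibitem[Tho71]{Tho71} C.~J.~Thompson, Upper bounds for Ising model correlation functions, \emph{Comm. Math. Phys.} 24 (1971).
\bibitem[Wei06]{Wei06} D.~Weitz, Counting independent sets up to the tree threshold, \emph{STOC} 2006.
\end{thebibliography}
\end{document}
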